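# Infinite orbits of automaton semigroups from shortest separating words

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Angeli, Francoeur, Rodaro and Wächter proved that a suffix-closed set of state sequences of a finite, possibly partial, automaton induces infinitely many maps if and only if it has an infinite orbit on some right-infinite word. We prove this theorem in three short paragraphs, by showing that any limit of shortest separating words has an infinite orbit. The proof uses König's lemma once and the pigeonhole principle once, and it does not use the dual automaton. It also yields a sharp logarithmic lower bound on orbit growth and, for the whole semigroup, a uniformly recurrent word with an infinite orbit.

## 1. The theorem

An *automaton* consists of a finite nonempty set $Q$ of states, a finite nonempty alphabet $\Sigma$, and a partial map $Q\times\Sigma\to\Sigma\times Q$ giving the output letter and the next state. Started in state $q$ on input $u\in\Sigma^*$, it either gets stuck, or writes a word $q(u)$ of the same length and ends in a state $q|_u$.

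A state sequence $g\in Q^*$ acts by composition, rightmost state first. Its *section* $g|_u\in Q^*$ lists the states in which these runs end. Thus the empty sequence satisfies $\varepsilon(u)=u$ and $\varepsilon|_u=\varepsilon$, and for $q\in Q$ and $f\in Q^*$,

$$
(qf)(u)=q(f(u)),\qquad (qf)|_u=q|_{f(u)}\;f|_u. \tag{1}
$$

If one of the runs gets stuck, both $g(u)$ and $g|_u$ have the value $\bot$ ("undefined"). Any expression containing $\bot$ equals $\bot$. Splitting each run in two gives the usual identity

$$
g(uv)=g(u)\;g|_u(v). \tag{2}
$$

For a finite or right-infinite word $x$, write $x_n$ for its **prefix of length $n$**. For $\alpha\in\Sigma^\omega$, the word $g(\alpha)$ is defined when all $g(\alpha_n)$ are defined, and then $g(\alpha)_n=g(\alpha_n)$. For $K\subseteq Q^*$, the *$K$-orbit* of $x$ is

$$
Kx=\{g(x): g\in K,\ g(x)\text{ is defined}\}.
$$

The set $K$ is *suffix-closed* if $qf\in K$ implies $f\in K$, for $q\in Q$ and $f\in Q^*$.

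The *automaton semigroup* consists of the partial maps of $\Sigma^*$ induced by nonempty state sequences. The empty sequence adds only the identity map, which does not affect finiteness.

**Theorem 1** ([2, Theorem 3.2]). *Let $K\subseteq Q^*$ be suffix-closed. Then $K$ induces infinitely many partial maps of $\Sigma^*$ if and only if $K\alpha$ is infinite for some $\alpha\in\Sigma^\omega$.*

Taking $K=Q^*$ shows that every infinite automaton semigroup, and in particular every infinite automaton group, has an infinite orbit. This answered a question of Bondarenko (see [2] and [4, Open Problem 4.3]).

### Previous proofs

I know of two earlier arguments. Francoeur [6] treated complete automata with $K=Q^*$ and, following a remark of Mitrofanov, finitely generated subsemigroups. D'Angeli, Francoeur, Rodaro and Wächter [2] proved the full statement by passing to the dual automaton and back. Theirs is the simplest earlier proof of the full statement that I know. Later work, such as [1] and [3], quotes their theorem or their argument.

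### What is new

The contribution is a simpler, self-contained proof of Theorem 1 in its full generality: the automaton may be partial, and $K$ is any suffix-closed set. The new idea is to choose $\alpha$ as a limit of shortest separating words. If its orbit were finite, one of those words could be shortened.

Section 2 is the entire proof. Section 3 compares it with the earlier proofs and credits the ingredients it shares with them. Section 4 derives two refinements that I have not seen in the literature.

## 2. The proof

The word $g(\alpha)$ depends only on the partial map that $g$ induces on $\Sigma^*$, so an infinite orbit requires infinitely many maps. Conversely, suppose that $K$ induces infinitely many maps.

**Step 1: choose the word.** Say that $w\in\Sigma^*$ *separates* $g,h\in Q^*$ if $g(w)\ne h(w)$, where $\bot$ counts as a value. Call $w$ *critical* if, for some $g,h\in K$, it is a shortest word separating $g$ and $h$. Elements of $K$ that agree on all critical words induce the same map, and each word has only finitely many possible images. Hence there are infinitely many critical words. By König's lemma, applied to the tree of their proper prefixes, there is $\alpha\in\Sigma^\omega$ such that

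$$
\text{every }\alpha_n\text{ is a proper prefix of a critical word.} \tag{3}
$$

Suppose, for a contradiction, that $K\alpha$ is finite.

**Step 2: find a repetition.** The table $(q|_{\beta_n})_{q\in Q,\ \beta\in K\alpha}$ has finitely many entries, each in $Q\cup\{\bot\}$. It is therefore the same for all $n$ in some infinite set $I\subseteq\mathbb N$. We claim that

$$
\text{for each }g\in K,\text{ the value }g|_{\alpha_n}\text{ is the same for all }n\in I. \tag{4}
$$

This is clear for $g=\varepsilon$. Let $g=qf$ with $q\in Q$. Then $f\in K$, so by induction on length $f|_{\alpha_n}$ is constant on $I$. If that constant is $\bot$, then $g|_{\alpha_n}=\bot$ on $I$ too. Otherwise $f$ is defined on arbitrarily long prefixes of $\alpha$, so $\beta=f(\alpha)$ is defined and lies in $K\alpha$. Then $g|_{\alpha_n}=q|_{\beta_n}\,f|_{\alpha_n}$ by (1), and both factors are constant on $I$.

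**Step 3: cut it out.** Take $i<j$ in $I$. By (3), some $g,h\in K$ have a shortest separating word $\alpha_jv$ with $v$ nonempty. By minimality, $g(\alpha_j)=h(\alpha_j)$. This value is not $\bot$, since otherwise $g(\alpha_jv)=\bot=h(\alpha_jv)$. Thus $g(\alpha_n)=h(\alpha_n)\neq\bot$ for all $n\le j$, and for these $n$ identity (2) gives

$$
\alpha_nv\text{ separates }g,h
\quad\Longleftrightarrow\quad
v\text{ separates }g|_{\alpha_n},\,h|_{\alpha_n}.
$$

By (4), the right-hand side is the same statement for $n=i$ as for $n=j$. So the shorter word $\alpha_iv$ also separates $g$ and $h$, a contradiction. $\blacksquare$

## 3. Comparison and credit

**The proof in [2]** introduces the dual automaton and, for $K\subseteq Q^*$ and $L\subseteq\Sigma^*$, a graph $K/L$ of state sequences modulo their action on $L$. It then has five stages.

1. It extracts an infinite sequence of states from $K/\Sigma^*$ by König's lemma (Lemma 2.3).
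2. It passes to the dual using a duality theorem for these graphs, which is proved by counting automata up to isomorphism (Proposition 3.1).
3. It applies König's lemma again, in a dual graph, to obtain $\alpha$.
4. It applies the duality theorem again to return to the original automaton.
5. It turns infinitely many equivalence classes into an infinite orbit, which for partial automata needs a separate argument (Proposition 2.4 and Corollary 2.5).

The proof in Section 2 obtains $\alpha$ at the outset. It needs no auxiliary infinite sequence of states, no quotient graphs and no duality theorem. Partiality costs one extra case in Step 2 and one observation in Step 3.

**The proof in [6]** first uses the fact that uniformly bounded orbits force the semigroup to be finite. It attaches to each finite word a homomorphism into a semidirect product, and shows that this homomorphism determines the supremum of the orbit sizes of the word's extensions. It then builds a chain of words with growing orbits. Section 2 needs none of these intermediate results, and it never compares the sizes of two orbits. It also covers partial automata and arbitrary suffix-closed sets, which [6] does not treat.

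**Shared ingredients.** Step 2 rests on the observation that a finite orbit carries only finitely many configurations of states. This observation underlies both earlier proofs, in the count of homomorphisms in [6] and in the count of automata in [2]. Step 3 is the classical device of shortening a word at a repeated state, as in Rabin and Scott [9]. The study of shortest separating words goes back to Moore [8]. The choice of $\alpha$ in Step 1 is what makes these two ingredients sufficient.

## 4. Two refinements

The authors of [2] remark that their proof gives little information about the words with infinite orbits. The proof above gives some.

Let $K$ be suffix-closed and induce infinitely many maps, and let $X_K$ be the set of all $\alpha\in\Sigma^\omega$ satisfying (3). Section 2 shows that $X_K$ is nonempty and that *every* word in $X_K$ has an infinite $K$-orbit.

### Orbit growth

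**Proposition 2.** *For all $\alpha\in X_K$ and $n\ge0$,*

$$
n+1\le |Q|^{\,|Q|\cdot|K\alpha_n|}.
$$

*In particular, $|Q|\ge2$ and*

$$
|K\alpha_n|\ \ge\ \frac{\log(n+1)}{|Q|\log|Q|}.
$$

*Proof.* Choose $g,h\in K$ with a shortest separating word that has $\alpha_n$ as a proper prefix. As in Step 3, both $g$ and $h$ are defined on $\alpha_n$. The $n+1$ pairs

$$
(g|_{\alpha_i},\,h|_{\alpha_i}),\qquad 0\le i\le n,
$$

are distinct, because a repetition would let us shorten the separating word as in Step 3.

Let $E$ be the set of pairs $(q,x)\in Q\times K\alpha_n$ with $q(x)\ne\bot$. Write $g=q_m\cdots q_1$, fix $1\le k\le m$, and put $x=(q_{k-1}\cdots q_1)(\alpha_n)$. Since $K$ is suffix-closed and $g(\alpha_n)$ is defined, $(q_k,x)\in E$. By (1), the $k$-th state from the right in $g|_{\alpha_i}$ is $q_k|_{x_i}$.

The same holds for $h$. So the $i$-th pair is determined by the table $(q|_{x_i})_{(q,x)\in E}\in Q^E$. Hence $n+1\le|Q|^{|E|}$, and $|E|\le|Q|\cdot|K\alpha_n|$. $\blacksquare$

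A related count of configurations is used in [5] to bound the length of a finite suffix that enlarges an orbit. Proposition 2 gives a bound at every level along a single infinite word.

The logarithmic rate cannot be improved in this generality. Take $Q=\{s,t\}$ and $\Sigma=\{0,1\}$, with transitions (labelled input/output)

$$
s\xrightarrow{0/0}s,\qquad s\xrightarrow{1/0}t,\qquad t\xrightarrow{0/0}t,\qquad t\xrightarrow{1/1}s,
$$

and let $K=\{s^k:k\ge0\}$. The map $s$ replaces the first, third, fifth, … occurrences of $1$ by $0$. If $u$ contains $m$ ones, then $s^k(u)$ contains $\lfloor m/2^k\rfloor$ ones, so the maps $s^k$ are pairwise distinct. If $|u|=n\geq1$, then $s^k(u)=0^n$ as soon as $2^k>n$. Thus $|Ku|\le\log_2n+2$ for every word of length $n$, while the lower bound of Proposition 2 is $\tfrac12\log_2(n+1)$.

### Recurrence

A *subshift* is a closed subset of $\Sigma^\omega$ that is stable under deleting the first letter. A word is *uniformly recurrent* if each of its finite factors occurs in it infinitely often with bounded gaps. By Birkhoff's recurrence theorem, every nonempty subshift contains a uniformly recurrent word (see [7, Chapter 1]).

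**Proposition 3.** *If an automaton generates an infinite semigroup, there is a nonempty subshift all of whose points have infinite orbits. In particular, some uniformly recurrent word has an infinite orbit.*

*Proof.* Take $K=Q^*$. The set $X_K$ is closed, because it is defined by conditions on finite prefixes. It remains to show that it is stable under deleting the first letter.

Let $av$ be a shortest word separating $g$ and $h$, with $a\in\Sigma$ and $v$ nonempty. As in Step 3, $g(a)=h(a)\ne\bot$. By (2), a word $v'$ separates $g|_a$ and $h|_a$ if and only if $av'$ separates $g$ and $h$. Hence $v$ is a shortest word separating $g|_a,h|_a\in K$, so $v$ is critical.

Now let $a\beta\in X_K$. Each $a\beta_n$ is a proper prefix of a critical word $av$, so $\beta_n$ is a proper prefix of the critical word $v$. Therefore $\beta\in X_K$. $\blacksquare$

Here "uniformly recurrent" cannot be replaced by "periodic" or "ultimately periodic". There are infinite automaton semigroups for which every ultimately periodic word has a finite orbit [3].
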